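# The Anick–Mitra–Sondhi asymptotics from a single time integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominici and Knessl found the sharp many-sources asymptotics of the joint law of the buffer content and the number of active sources in the Anick–Mitra–Sondhi fluid queue. We prove their main theorem without solving the model. A Beneš-type identity expresses the buffer law as a time integral of local probabilities for a sum of independent vectors, and Laplace's method evaluates that integral. One argument covers all three regions of the theorem, the transition curve, and the edges where almost all sources are on or off.

## 1. Introduction

Each of $N$ independent sources turns on at rate $\lambda$ and off at rate $1$. Let $Z(t)$ be the number that are on. They feed a buffer at net rate $Z(t)-c$, where $c=\gamma N\notin\mathbb Z$ and $\lambda/(1+\lambda)<\gamma<1$. Let $F_k(x)$ be the stationary probability that $Z=k$ and the buffer content is at most $x$. We fix $\lambda,\gamma$, let $N\to\infty$, and write

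$$y=\frac xN,\qquad z=\frac kN,\qquad \pi_k=\binom Nk\frac{\lambda^k}{(1+\lambda)^N},$$

$$\rho=\gamma-\lambda(1-\gamma)>0,\qquad \theta_0=-\frac{\rho}{\gamma(1-\gamma)},\qquad w_0=e^{-\beta_0}=\frac{\lambda(1-\gamma)}{\gamma}<1 .$$

We use three polynomials in $w$, with a real parameter $\theta$:

$$K(w)=\gamma(w-1)(w-w_0),\qquad R(w)=\theta w-(w-1)(w+\lambda),$$

$$p_z(w)=K(w)-(z-\gamma)R(w)=zw^2-[z+\lambda(1-z)+\theta(z-\gamma)]w+\lambda(1-z).$$

Note that $K'(1)=\rho$, $R(1)=\theta$ and $R(w_0)=w_0(\theta-\theta_0)$. The polynomial $R$ has one positive zero, where it changes from positive to negative.

### The theorem of Dominici and Knessl

Let $W_-\le W_+$ be the zeros of $p_z$, and put

$$\Delta=\sqrt{(\theta+1-\lambda)^2+4\lambda},\qquad R_{1,2}=\frac{\Delta\pm(\lambda-1-\theta)}{2\lambda},\qquad V=\frac12+\frac{(2\gamma-1)\theta-\lambda-1}{2\Delta}.$$

Then $R(w)=\lambda(1-R_1w)(1+R_2w)$. For $W=W_\pm$, define

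$$g(w)=V\log|1-R_1w|+(1-V)\log(1+R_2w),\qquad \eta(w)=g(w)-(1-z)\log w,$$

$$\mu=-g(w_0)-\log\gamma,\qquad \Psi(\theta)=y\theta+\mu+\eta(W).$$

Section 6 checks that $\mu$ equals the longer expression printed in [5].

Put $Y_0(z)=0$ for $z\le\gamma$, and

$$Y_0(z)=\frac{z-\gamma}{1+\lambda}-\frac{\rho}{(1+\lambda)^2}\log\frac{(1+\lambda)z-\lambda}{\rho}\qquad(z>\gamma).$$

Let $\delta=\gamma^2+\lambda(1-\gamma)^2$. For $\gamma<z<\gamma^2/\delta$, set

$$w^*=\sqrt{\frac{\lambda(1-z)}{z}},\qquad \theta^*=-\frac{\big(\sqrt z-\sqrt{\lambda(1-z)}\big)^2}{z-\gamma},\qquad Y^*(z)=-\partial_\theta[\mu+\eta(w^*)]\Big|_{\theta=\theta^*}.$$

For $z\ge\gamma^2/\delta$, set $Y^*=\infty$. The three regions of the strip $y>0$, $0<z<1$ are as follows.

| Region | $W$ | Range of $\theta$ |
|---|---|---|
| $\mathfrak R_1$: $z>\gamma$, $y<Y_0$ | $W_-$ | $\theta\ge\theta^*$ if $z<\gamma^2/\delta$, otherwise $\theta>\theta_0$ |
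| $\mathfrak R_2$: $z>\gamma$, $Y_0<y\le Y^*$ | $W_-$ | as in $\mathfrak R_1$ |
| $\mathfrak R_3$: $z\le\gamma$ or $y>Y^*$ | $W_+$ | $\theta<\theta_0$, and also $\theta>\theta^*$ if $z>\gamma$ |

**Theorem 1** (the main approximation of [5], Theorem 3 in its arXiv version). *In each region, $\Psi'$ has exactly one zero $\Theta$ in the stated range. With everything evaluated at $\theta=\Theta$, let*

$$G=\frac1{2\pi N}\Big(\frac{\lambda}{1+\lambda}\Big)^N\frac{e^{N\Psi}}{\Theta W}\sqrt{\frac{-\theta_0}{(\Theta-\theta_0)\,\eta''(W)\,\Psi''}}.$$

*Then $F_k(x)\sim G$ in $\mathfrak R_1$, and $F_k(x)-\pi_k\sim G$ in $\mathfrak R_2\cup\mathfrak R_3$.*

This statement makes explicit the conventions needed to read [5]. The derivatives of $\Psi$ are total derivatives. The three square roots printed there are combined into one positive root. Removable singularities at $\theta_0$ and $\theta^*$ are filled in by continuity.

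### Previous work

Anick, Mitra and Sondhi [1] solved the model by a spectral expansion. For the marginal buffer law, Weiss [13] found the exponential decay rate and Morrison [8] the sharp asymptotics. Decay rates for general sources are in [4, 10], and prefactors in discrete time are in [7].

I know of two derivations of Theorem 1.

- The derivation in [5] solves the model as a double contour integral, applies Euler–Maclaurin summation to a product over eigenvalues, and makes two nested saddle-point approximations. It assumes $\theta>\theta_0$. The remaining range, which includes all of $\mathfrak R_3$, is reached by observing that the formula continues smoothly.
- The companion paper [6] uses a formal ray expansion, matched to a Bessel-function corner layer.

### What is new

Let $\xi(t)\in\{0,1\}$ be one source, and put

$$a_i=E\Big[\exp\Big(-\theta\int_0^t(\xi(s)-\gamma)\,ds+\beta\xi(t)\Big)\,\Big|\,\xi(0)=i\Big].$$

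The backward equation gives

$$\binom{a_0}{a_1}=e^{tB_\theta}\binom1{e^\beta},\qquad B_\theta=\begin{pmatrix}\gamma\theta-\lambda&\lambda\\1&-1-(1-\gamma)\theta\end{pmatrix}.$$

Define

$$L(t,\theta,\beta)=\theta y-\beta\gamma+z\log a_1+(1-z)\log a_0 .$$

Subscripts on $L$ denote partial derivatives. Let $\Sigma$ be the Hessian of $L$ in $(\theta,\beta)$, and put $S=L_{\theta\theta}+\theta\det\Sigma/\rho$.

**Theorem 2.** *For $y>0$ and $0\le z\le1$, the equations $L_\theta=L_\beta=0$ have exactly one solution of the form $(T,\Theta,0)$ with $T>0$. At this point $S>0$, and $\Theta$ has the sign of $Y_0(z)-y$. Put $\psi=L(T,\Theta,0)$.*

*(a) Uniformly on compact subsets of $(0,\infty)\times[0,1]$,*
$$\frac{F_k(x+1)-F_k(x)}{\pi_k}\sim\frac{e^{N\psi}}{\sqrt{2\pi NS}}\int_0^1e^{\Theta s}\,ds .$$

*(b) Uniformly on compact subsets that avoid the curve $y=Y_0(z)$,*
$$\frac{F_k(x)}{\pi_k}-\mathbf 1_{\{y>Y_0(z)\}}\sim\frac{e^{N\psi}}{\Theta\sqrt{2\pi NS}} .$$

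*(c) If $z$ tends to a point of $(\gamma,1]$, $y-Y_0(z)\to0$ and $(y-Y_0(z))\sqrt{N/S}\to v$, then $F_k(x)/\pi_k$ tends to the standard normal distribution function at $v$.*

Theorem 1 is part (b) for $0<z<1$, written in other coordinates. Theorem 2 also covers, for $y>0$, the five ranges II–VI that need separate expansions in [5].

The proof uses no exact solution, eigenvalue product, Euler–Maclaurin formula, contour deformation or continuation argument. Beyond textbook facts, it quotes only a classical approximation of an interval, stated in Section 5. It also proves that the saddle exists and is unique and nondegenerate, which [5] assumes. The separate expansions of [5] for $x=O(1)$ are not part of Theorem 1 and are not treated here. An independent appendix gives a short proof of the exact formula of [5].

Lemma 3 is a variant of Beneš's identity [3], whose fluid form is in [9]. Lemma 5 follows the methods of Bahadur–Rao [2] and Stone [11]. The Riccati equation in (4) occurs, with time reversed, in [6].

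## 2. Basic formulas

Let $P_k$ be the law of the sources given $Z(0)=k$. Put

$$A(t)=\int_0^t(Z(s)-c)\,ds,\qquad M(t)=\sup_{s\ge t}A(s),\qquad M=M(0).$$

The stationary buffer content is $\sup_{t\ge0}\int_{-t}^0(Z(s)-c)\,ds$, and $Z$ is reversible. Hence

$$F_k(x)=\pi_kP_k(M\le x).\tag{1}$$

By independence of the sources,

$$E_k\,e^{\theta(x-A(t))+\beta(Z(t)-c)}=e^{NL}.\tag{2}$$

The generator of $(A,Z)$ multiplies this exponential by $Ne^\beta p_{Z/N}(e^{-\beta})$. Under the weight in (2), the mean of $Z(t)/N-\gamma$ is $L_\beta$. Differentiating in $t$ therefore gives

$$L_t=e^\beta\big[K(e^{-\beta})-R(e^{-\beta})L_\beta\big].\tag{3}$$

Both sides are affine in $z$, so (3) holds for all $z\in[0,1]$. In particular, $L_t=-\theta L_\beta$ when $\beta=0$.

Next let $r=a_0/a_1$. From $(\log a_0)_t=\gamma\theta-\lambda+\lambda/r$ and $(\log a_1)_t=r-1-(1-\gamma)\theta$, we obtain

$$r'=R(r),\qquad r(0)=e^{-\beta},\qquad L=\theta y-(z-\gamma)\log r(t)+\int_0^t\frac{K(r(s))}{r(s)}\,ds.\tag{4}$$

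If $\beta=0$ and $\theta\ne0$, then $r$ moves monotonically from $1$ towards the positive zero of $R$. We may thus replace $(t,\theta)$ by the coordinates $(r,\theta)$. They range over the pairs with $r>0$ and $(r-1)R(r)>0$, which we call *admissible*. In these coordinates,

$$L=\theta y+\int_1^r\frac{p_z(u)}{uR(u)}\,du.\tag{5}$$

Finally, $B_{\theta_0}$ annihilates $(1,e^{\beta_0})^{\mathsf T}$, so $e^{-\theta_0A(t)+\beta_0Z(t)}$ is a martingale. When $A$ first passes a level $x\ge0$, we have $Z>c$. Optional stopping gives

$$P_l(M>x)\le e^{\theta_0x+\beta_0(l-c)}.\tag{6}$$

## 3. The time integral

Let $q_l=P_l(M=0)$, and apply the generator of $Z$ to $q$:

$$\nu_l=\lambda(N-l)(q_{l+1}-q_l)+l(q_{l-1}-q_l).$$

Put $I=(x,x+1]$ and $J(t)=E_k[\nu_{Z(t)};\,A(t)\in I]$.

**Lemma 3.** *For $x\ge0$ and $t_1>0$,*

$$P_k(M\in I)=\int_0^{t_1}J(t)\,dt+P_k\big(M(t_1)\in I,\ M(t_1)>A(t_1)\big).\tag{7}$$

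*Moreover, with $C$ independent of $N$ and $l$,*

$$\nu_l=0\ \ (l>c+1),\qquad|\nu_l|\le CNe^{\beta_0(l-c)},\qquad\sum_l\nu_l=N\rho+O(1).\tag{8}$$

*Proof.* The function $M(t)$ is Lipschitz, and is locally constant where $M(t)>A(t)$. Hence $M'(t)=(Z(t)-c)\mathbf 1_{\{M(t)=A(t)\}}$ almost everywhere. For smooth compactly supported $f$, the Markov property and Dynkin's formula give, respectively,

$$\frac d{dt}E_kf(M(t))=E_k[f'(A)(Z-c)q_Z],$$

$$\frac d{dt}E_k[f(A)q_Z]=E_k[f'(A)(Z-c)q_Z]+E_k[f(A)\nu_Z].$$

Subtracting,

$$\frac d{dt}E_k[f(M(t));\,M(t)>A(t)]=-E_k[f(A)\nu_Z].$$

Integrate and let $f\to\mathbf 1_I$ boundedly to get (7).

We have $q_l=0$ for $l>c$, and $0\le1-q_l\le e^{\beta_0(l-c)}$ by (6). This gives the first two claims in (8). Collecting terms,

$$\sum_l\nu_l=\sum_{l<c}(q_l-q_{l+1})\big[N\rho+1+(1+\lambda)(l-c)\big]=N\rho\,q_0+O(1)=N\rho+O(1).\qquad∎$$

The $q_l$ are the unknown boundary data of the model. Only (8) will be used, so we never have to compute them.

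## 4. The dominant time

Fix $y>0$ and $z\in[0,1]$. Let $\ell(t)=\inf_{\theta,\beta}L$ and $t_0=y/(1-\gamma)$.

From either initial state, the support of $\big(\int_0^t(\xi-\gamma),\,\xi(t)\big)$ has convex hull $[-\gamma t,(1-\gamma)t]\times[0,1]$. For $t>t_0$, the point $(y,\gamma)$ is interior to this rectangle. So $\Sigma$ is positive definite and $L$ has a unique minimizer $(\theta(t),\beta(t))$, which is smooth in $(t,y,z)$. By (3),

$$\ell'(t)=e^{\beta(t)}K(e^{-\beta(t)}).\tag{9}$$

This is negative for $0<\beta(t)<\beta_0$, and positive for $\beta(t)\notin[0,\beta_0]$.

For $t\le t_0$, we have $\int_0^t(\xi-\gamma)<y$ unless the source is always on. Hence $\limsup_{\theta\to-\infty}L\le(1-\gamma)\beta$, and letting $\beta\to-\infty$ gives $\ell(t)=-\infty$. By upper semicontinuity, $\ell(t)\to-\infty$ as $t\downarrow t_0$.

The matrix $B_{\theta_0/2}$ has negative diagonal and determinant $\gamma(1-\gamma)\theta_0^2/4>0$. Its eigenvalues are therefore negative, and

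$$\ell(t)\le L(t,\theta_0/2,\beta_0/2)\to-\infty\qquad(t\to\infty).\tag{10}$$

**Lemma 4.**

1. *If $\beta(t)=0$, then $S>0$, $\beta'(t)>0$ and $\ell''(t)=-\rho^2S/\det\Sigma$.*
2. *If $\beta(t)\ge\beta_0$, then $\theta(t)>\theta_0$.*
3. *The function $\beta(t)$ has exactly one zero $T$. It is negative before $T$ and positive after $T$.*

*Proof of 1.* At such a point, differentiating (3) gives

$$L_{t\theta}=-\theta L_{\theta\beta},\qquad L_{t\beta}=-\rho-\theta L_{\beta\beta},\qquad L_{tt}=-\theta L_{t\beta}.$$

Differentiate $L_\theta=L_\beta=0$ in $t$. Cramer's rule gives $\beta'=\rho S/\det\Sigma$, and (9) gives $\ell''=-\rho\beta'$. The same three identities give

$$L_{tt}L_{\theta\theta}-L_{t\theta}^2=\rho\,\theta S.\tag{11}$$

It remains to show $S>0$. This is immediate if $\theta\ge0$, so let $\theta<0$. Our point is a critical point of $L(\cdot,\cdot,0)$, and $L_{\theta\theta}>0$. By (11), it suffices to find a curve through it along which $L(\cdot,\cdot,0)$ has negative second derivative. We use (5), where now $r<1$, $R<0$ on $[r,1]$, and $p_z(r)=0$.

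If $r\ge w_0$, vary $\theta$ with $r$ fixed. The second derivative is $-2\int_r^1uK/R^3\,du<0$.

If $r<w_0$, then $z-\gamma=K(r)/R(r)<0$. For $z\le s\le\gamma$, the convex polynomial $p_s$ is positive at the positive zero of $R$ and nonpositive at $w_0$. Its least zero $\omega_s(\theta)$ lies between these points, with $\omega_\gamma=w_0$, and $\omega_z=r$ at our point. Vary $\theta$ along the curve $r=\omega_z(\theta)$. Then

$$L=\theta y+\int_1^{w_0}\frac{K(u)}{uR(u)}\,du+\int_z^\gamma\log\omega_s\,ds,$$

because both sides agree at $z=\gamma$ and have $z$-derivative $-\log\omega_z$.

The discriminant of $p_s$ is $D=(v+b_-)(v+b_+)>0$, where $v=|\theta|(\gamma-s)$ and $b_\pm=(\sqrt s\pm\sqrt{\lambda(1-s)})^2$. Differentiating $p_s(\omega_s)=0$ gives $\partial_\theta\log\omega_s=(\gamma-s)/\sqrt D$. Hence

$$\frac{dL}{d\log|\theta|}=-|\theta|y+\int_{w_0}^1\frac{|\theta|\,|K(u)|\,du}{\big(|\theta|u-(1-u)(u+\lambda)\big)^2}-\int_z^\gamma\frac{v\,ds}{\sqrt{(v+b_-)(v+b_+)}}.$$

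Each of the three terms, with its sign, is nonincreasing in $|\theta|$, and the first has derivative $-y<0$. So the second derivative along this curve is negative.

*Proof of 2.* Suppose $\beta\ge\beta_0$ and $\theta\le\theta_0$. Then $r(0)\le w_0$ and $R(w_0)\le0$, so $r(s)\le w_0$ for all $s$. Increase $\theta$ while adjusting $\beta$ to keep $r(t)$ fixed. Since $R$ increases with $\theta$, each $r(s)$ with $s<t$ decreases. Since $K(u)/u$ decreases on $(0,w_0]$, formula (4) shows that $L$ increases at rate at least $y>0$. So $(\theta,\beta)$ is not the minimizer.

*Proof of 3.* By part 1, it suffices to show that $\beta$ takes both signs. By (9) and (10), it is positive somewhere.

Since $\ell\to-\infty$ as $t\downarrow t_0$, there are times tending to $t_0$ at which $\ell'>0$. If $\beta$ were never negative, then (9) and part 2 would give $\beta>\beta_0$ and $\theta>\theta_0$ at these times. But $L$ is bounded below for $\beta\ge0$, $\theta\ge\theta_0$ and $t\in[t_0,t_0+1]$. To see this, restrict the expectation defining $a_i$ to the event $\{\xi(t)=1,\ \int_0^t(\xi-\gamma)\le y\}$, whose probability is bounded away from zero. This contradicts $\ell\to-\infty$. ∎

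For $t\le t_0$ we have $L_\theta>0$. So Lemma 4 gives the unique point $(T,\Theta,0)$ of Theorem 2. It is smooth in $(y,z)$ because $\beta'(T)\neq0$. Since $L_t=L_\theta=0$ there,

$$\psi_y=\Theta.$$

To find the sign of $\Theta$, let $m'=\lambda-(1+\lambda)m$ with $m(0)=z$. At $\theta=\beta=0$ we have $L_\beta=m(t)-\gamma$ and $L_\theta=y-\int_0^t(m-\gamma)$. The maximum of this integral over $t\ge0$ is $Y_0(z)$. Thus $\Theta=0$ exactly when $y=Y_0(z)$, and convexity in $\theta$ gives $\Theta<0$ when $y>Y_0(z)$. On $0<y<Y_0(z)$, the sign of $\Theta=\psi_y$ is constant. It is positive because $\psi\le L(T,0,0)=0$, with equality at $y=Y_0(z)$.

## 5. Proof of Theorem 2

To prove uniformity on compact sets, it suffices to let $(y,z)$ converge in $(0,\infty)\times[0,1]$ as $N\to\infty$. We do so throughout this section.

For $t>t_0$, let $\tilde P$ be $P_k$ weighted by the exponential in (2) at $(\theta(t),\beta(t))$, and normalized.

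**Lemma 5.** *Let $t$ converge to a limit larger than that of $t_0$, and let $I'$ be a fixed bounded interval. Then $N\tilde P(Z(t)=l,\ A(t)-x\in I')$ is bounded uniformly in $l$. If $l-c$ is bounded, it equals $|I'|/(2\pi\sqrt{\det\Sigma})+o(1)$.*

*Proof.* Under $\tilde P$, the vector $(A(t)-x,Z(t)-c)$ is a sum of $N$ independent bounded vectors of two types. It is centred, and its covariance matrix has determinant $N^2\det\Sigma$. Let $\varphi(u,v)$ be its characteristic function.

For either type, $\int_0^t\xi$ has an absolutely continuous component and $\xi(t)$ is not constant. So each factor of $\varphi$ has modulus less than $1$ on $\mathbb R\times[-\pi,\pi]$, except at the origin. Taylor expansion at the origin and compactness give

$$|\varphi(u,v)|\le e^{-\varepsilon_UN(u^2+v^2)}\qquad(|u|\le U,\ |v|\le\pi)$$

for some $\varepsilon_U>0$. If $f$ is continuous and integrable and $\hat f$ is supported in $[-U,U]$, Fourier inversion gives

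$$N\tilde E[f(A(t)-x);\,Z(t)=l]=\frac N{4\pi^2}\int_{-U}^U\int_{-\pi}^{\pi}\hat f(u)e^{-iv(l-c)}\varphi(u,v)\,dv\,du .$$

This is bounded uniformly in $l$. For bounded $l-c$, rescale $(u,v)$ by $\sqrt N$. The central limit theorem and dominated convergence give the value $\int f/(2\pi\sqrt{\det\Sigma})+o(1)$.

Finally, for every $\varepsilon>0$ there are two such functions with $f_-\le\mathbf 1_{I'}\le f_+$ and $\int(f_+-f_-)<\varepsilon$ (Selberg's functions; see [12]). The lemma follows. ∎

**Proof of (a).** We estimate the parts of (7).

*Choice of $t_1$.* Make this choice at the limiting value of $(y,z)$.

- If $\beta(t)$ reaches $\beta_0$, let $t_1>T$ be the first such time, and put $\kappa=1$ and $\bar\theta=\theta(t_1)$.
- Otherwise put $\kappa=\frac12$ and $\bar\theta=\theta_0/2$, and take $t_1>T$ large.

By (9), (10) and Lemma 4, in both cases

$$\bar\theta\ge\kappa\theta_0,\qquad L(t_1,\bar\theta,\kappa\beta_0)<\psi .$$

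Also $\beta(t)\le\beta_0$ on $(t_0,t_1]$, and $T$ is the unique maximizer of $\ell$ on $[0,t_1]$.

*The last term of (7).* Condition on $(A,Z)$ at time $t_1$. By (6) and $\min(1,u)\le u^\kappa$, the conditional probability is at most

$$\mathbf 1_{\{A\le x+1\}}\,e^{\kappa\theta_0(x-A)+\kappa\beta_0(Z-c)}\le Ce^{\bar\theta(x-A)+\kappa\beta_0(Z-c)}.$$

By (2), this term is exponentially smaller than $e^{N\psi}$.

*Times away from $T$.* For fixed $\theta$ and $\beta\le\beta_0$, (8) and (2) give

$$|J(t)|\le C_{\theta,\beta}\,Ne^{NL(t,\theta,\beta)}.$$

At the limit point, each $t\in[0,t_1]\setminus\{T\}$ admits such a pair with $L<\psi$. This strict inequality persists for nearby $(t,y,z)$. By compactness, the times outside any fixed neighbourhood of $T$ contribute exponentially less than $e^{N\psi}$.

*Times near $T$.* Choose the neighbourhood so that $|\beta(t)|\le\beta_0/2$ and $\ell''\le-\varepsilon<0$ on it. The change of measure gives

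$$J(t)=e^{N\ell(t)}\sum_l\nu_l\,e^{-\beta(t)(l-c)}\,\tilde E\big[e^{\theta(t)(A(t)-x)};\ A(t)\in I,\ Z(t)=l\big].$$

By (8) and Lemma 5, the $l$-th summand is $O(e^{-\beta_0|l-c|/2})$. Hence $|J(t)|\le Ce^{N\psi-\varepsilon N(t-T)^2/2}$.

Now put $t=T+u/\sqrt N$ with $u$ fixed, so that $\beta(t)\to0$. Apply Lemma 5 to each summand, approximating the exponential by step functions, and use $\sum_l\nu_l\sim N\rho$. This gives

$$J(t)\sim e^{N\psi+\ell''(T)u^2/2}\,\frac{\rho}{2\pi\sqrt{\det\Sigma}}\int_0^1e^{\Theta s}\,ds .$$

Integrate in $u$ by dominated convergence. Since $|\ell''(T)|=\rho^2S/\det\Sigma$, the resulting constant is

$$\frac{\rho}{2\pi\sqrt{\det\Sigma}}\sqrt{\frac{2\pi\det\Sigma}{N\rho^2S}}=\frac1{\sqrt{2\pi NS}} .$$

With (1), this proves (a).

**Proof of (b).** Since $\psi_y=\Theta$, part (a) says that the law of $M$ is asymptotic, on unit intervals, to the measure with density $e^{N\psi}/\sqrt{2\pi NS}$.

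If $y>Y_0(z)$, then $\psi$ decreases to the right of $y$. Fix a large $y'$ and sum over unit intervals from $x$ to $Ny'$. Laplace's method at the endpoint $x$ gives $e^{N\psi}/(|\Theta|\sqrt{2\pi NS})$. By (6), $P_k(M>Ny')$ is negligible.

If $y<Y_0(z)$, summing from $x$ down to $x/2$ gives the same expression. The rest is negligible because, by (2),

$$P_k(M\le x/2+1)\le P_k(A(T)\le x/2+1)\le e^{N\psi-\Theta(x/2-1)}.$$

**Proof of (c).** At $y=Y_0(z)$ we have $\psi=\Theta=L_{t\theta}=0$ and $S=L_{\theta\theta}$. Differentiating $L_\theta=0$ in $y$ gives $\psi_{yy}=\Theta_y=-1/S$. Summing (a) then shows that the probability of each bounded interval under the law of $(M-NY_0(z))/\sqrt{NS}$ tends to its standard normal probability. ∎

## 6. Theorem 1 is a restatement of Theorem 2(b)

Fix $0<z<1$. Let $r$ and $W$ be the two zeros of $p_z$, with $(r,\theta)$ admissible. Then $rW=\lambda(1-z)/z$.

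**The exponent.** Differentiation gives

$$g'(w)=\frac{1+(1-\gamma)\theta-w}{R(w)},\qquad\eta'(w)=-\frac{p_z(w)}{wR(w)}.\tag{12}$$

So (5) reads $L=\theta y+\eta(1)-\eta(r)$. At the two zeros of $R$ we have $p_z=K$, that is,

$$z(1-bW)(1-br)=\gamma(1-b)(1-bw_0)\qquad\text{for }b=R_1,\,-R_2.\tag{13}$$

In particular, $1-R_1W$ and $1-R_1w_0$ have the same sign, so the absolute values in $g$ do not alter $\mu+\eta(W)$. Taking logarithms in (13), with weights $V$ and $1-V$, gives $g(W)+g(r)+\log z=g(1)-\mu$. Therefore

$$\Psi+\log\frac\lambda{1+\lambda}=L+\Phi(z),\qquad\Phi(z)=z\log\frac\lambda z-(1-z)\log(1-z)-\log(1+\lambda).\tag{14}$$

The $r$-derivative of (5) vanishes at a zero of $p_z$, so

$$\Psi'=y-Y(r),\qquad Y(r)=\int_1^r\frac{K(u)}{R(u)^2}\,du.$$

Thus $\Psi'=0$ exactly when $(r,\theta)$ is a critical point of $L(\cdot,\cdot,0)$. Since $L_t=-\theta L_\beta$, this point must be $(T,\Theta)$.

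**The branches.** We use $K(r)=(z-\gamma)R(r)$.

If $z\le\gamma$, admissibility forces $r\le w_0$ and $R(w_0)<0$. So $\theta<\theta_0$ and $W=W_+$. Conversely, for $\theta<\theta_0$ the least zero of $p_z$ lies between the positive zero of $R$ and $w_0$, and is admissible.

If $z>\gamma$, admissibility means $r>w_0$ and $r\ne1$. The equation $p_z(r)=0$ makes $\theta$ a strictly convex function of $r$. It has minimum $\theta^*$ at $w^*$ and equals $\theta_0$ at $w_0$. Also $w^*>w_0$ exactly when $z<\gamma^2/\delta$, and $W=W_-$ exactly when $r\ge w^*$. So the values $r>w_0$ give precisely the ranges of $\theta$ in the table.

Each admissible $r$ equals $r(T)$ for exactly one $y$, namely $Y(r)>0$, and $r=1$ corresponds to $y=Y_0$. Hence $y\mapsto r(T)$ is a continuous bijection from $(0,\infty)$ onto $(w_0,\infty)$. It is decreasing, because $r(T)<1$ for $y>Y_0$. When $w^*>w_0$ we have $Y(w^*)=Y^*$ by definition. So in all cases $W=W_-$ exactly when $y\le Y^*$. By continuity $\Psi'(0)=y-Y_0\ne0$, so $\theta=0$ is not an extra zero.

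**The prefactor.** Suppose $\Theta\ne\theta_0,\theta^*$. These two cases follow by continuity in $y$. By (14), $\Psi$ equals $L$ along the curve $L_t=0$, up to a constant. So (11) gives

$$\Psi''=L_{\theta\theta}-L_{t\theta}^2/L_{tt}=\rho\,\Theta S/L_{tt}.$$

From $L_t=p_z(r)/r$, from (12), and from the product of the two equations (13), respectively,

$$L_{tt}=\frac{z(r-W)R(r)}r,\qquad\eta''(W)=\frac{z(r-W)}{WR(W)},\qquad z^2R(W)R(r)=\gamma^2w_0\,\Theta(\Theta-\theta_0).$$

Therefore

$$W^2\eta''(W)\Psi''=\rho\,\Theta S\,\frac{Wr}{R(W)R(r)}=z(1-z)S\,\frac{-\theta_0}{\Theta-\theta_0}.$$

Together with (14), this gives

$$G=\frac{e^{N\Phi(z)}}{\sqrt{2\pi Nz(1-z)}}\cdot\frac{e^{N\psi}}{\Theta\sqrt{2\pi NS}}.$$

By Stirling's formula, the first factor is asymptotic to $\pi_k$. Theorem 2(b) now gives Theorem 1. ∎

**The printed form of $\mu$.** In [5], $\mu=-\frac12\log d+(\frac12-V)\log(2\lambda R_1d/e)$, where

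$$d=\gamma(1-\gamma)\theta+\rho,\qquad e=(\lambda-1-\theta)\rho+\gamma(1-\gamma)\big[(\lambda+1)^2+(1-\lambda)\theta\big]+\Delta\delta .$$

Put $\alpha_1=\gamma(1-R_1w_0)$ and $\alpha_2=\gamma(1+R_2w_0)$. Expanding with $R_1R_2=1/\lambda$ gives $d=\alpha_1\alpha_2$ and $e=2\lambda R_1\alpha_2^2$. The printed expression is thus $-V\log\alpha_1-(1-V)\log\alpha_2$, which is our $\mu$.

## Appendix. The exact formula

This result, Theorem 1 of [5], was not used above. Let $n=N-\lfloor c\rfloor$. Let $h_k(\theta)$ be the coefficient of $w^{N-k}$ in

$$H(w)=(1-R_1w)^{NV}(1+R_2w)^{N(1-V)}.$$

**Proposition.** *For $0\le j<n$, the equation $NV(\theta)=j$ has a unique negative root $\theta_j$. With the Bromwich contour closed to the left,*

$$F_k(x)=\frac{\pi_N}{2\pi i}\int e^{x\theta}\,h_k(\theta)\prod_{j<n}\frac{\theta_j}{\theta_j-\theta}\,\frac{d\theta}\theta .$$

Squaring $NV=j$ gives a quadratic in $\theta$, and hence the closed form for $\theta_j$ in [5].

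*Proof.* Write $\partial=d/dx$. The balance equations, with $F_{-1}=F_{N+1}=0$, are

$$\lambda(N-k+1)F_{k-1}+(k+1)F_{k+1}=[\lambda(N-k)+k+(k-c)\partial]F_k .$$

By (12), $RH'=N[1+(1-\gamma)\theta-w]H$. Comparing coefficients shows that the $h_k$ satisfy the same recursion with $\theta$ in place of $\partial$, starting from $h_{N+1}=0$ and $h_N=1$. So $h_k$ is a polynomial of degree exactly $N-k$ for $-1\le k\le N$, and

$$F_k=h_k(\partial)F_N,\qquad h_{-1}(\partial)F_N=0 .$$

If $NV(\theta)\in\{0,\dots,N\}$, then $H$ is a polynomial of degree $N$, so $h_{-1}(\theta)=0$. We have $V(-\infty)=1-\gamma$, $V(\theta_0)=V(0)=0$ and $V(\infty)=\gamma$. The intermediate value theorem therefore supplies $n$ negative roots and $\lfloor c\rfloor+1$ nonnegative roots. These are all $N+1$ roots of $h_{-1}$.

Since $F_N(x)\to\pi_N$ as $x\to\infty$, it follows that $\prod_{j<n}(1-\partial/\theta_j)F_N=\pi_N$. As observed in [1], the conditions $F_k(0)=0$ for $k>c$ say that $F_N^{(i)}(0)=0$ for $i<n$. So $F_N$ has Laplace transform $\pi_N\theta^{-1}\prod_{j<n}\theta_j/(\theta_j-\theta)$. Invert and apply $h_k(\partial)$. ∎
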